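\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title[An inverse Gleason theorem]
{An inverse Gleason theorem and \\ forbidden simplices on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

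\begin{abstract}
Let $n\geq3$. We prove that if the product of $n$ bounded functions on
$S^{n-1}$ has a large average over orthonormal bases, then all of them
correlate with $e^{iQ}$ for one quadratic form $Q$. We also determine the
configurations on $S^{n-1}$ that satisfy a counting lemma: they are the
linearly independent ones, with the single exception of the orthonormal basis.
Although the counting lemma fails in that case, we show that for every
linearly independent configuration there is a largest measurable set avoiding
it, and that supersaturation holds. This settles these questions for
simplices with $n$ vertices, the nondegenerate case left open by Castro-Silva.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Averages over orthonormal bases}

Throughout, $n\geq 3$ and $S=S^{n-1}$ is the unit sphere of $\R^n$, with
invariant probability measure $\sigma$. To a configuration
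$P=(p_1,\dots,p_k)$ of points of $S$ we attach the form
\[
  \Lambda_P(f_1,\dots,f_k)=\int_{\Or(n)} f_1(gp_1)\cdots f_k(gp_k)\dd g .
\]
When every $f_i$ is the indicator function of $A$, this is the probability
$I_P(A)$ that a random congruent copy of $P$ lies in $A$.

Gleason's theorem \cite{Gleason} says that a bounded real function on $S$
whose sum over every orthonormal basis vanishes is a traceless quadratic form
$Q$. Such a form gives $\Lambda_P(e^{iQ},\dots,e^{iQ})=1$ for orthonormal $P$,
however fast $e^{iQ}$ oscillates. Our first theorem shows that quadratic forms
account for every correlation over orthonormal bases, and not only for exact
identities.

\begin{theorem}\label{thm:inverse}
Let $P$ be an orthonormal basis of $\R^n$. For each $\delta>0$ there is
$c=c(n,\delta)>0$ with the following property. If $f_1,\dots,f_n$ are
measurable, $|f_i|\leq1$ and $|\Lambda_P(f_1,\dots,f_n)|\geq\delta$, then there
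are a real quadratic form $Q$ and spherical caps $C_1,\dots,C_n$ such that
\[
  \Big|\int_{C_i} f_i\, e^{-iQ}\dd\sigma\Big|\geq c \qquad (1\leq i\leq n).
\]
\end{theorem}

\begin{remark}
The size of $Q$ cannot be bounded in terms of $\delta$, and no regularity is
assumed of the $f_i$. We deduce the theorem from an exact formula for the limit
of $\Lambda_P$ along arbitrary bounded sequences, Theorem \ref{thm:formula}.
The proof is by compactness and gives no explicit value of $c$.
\end{remark}

\subsection{Forbidden configurations}

Call $A\subset S$ \emph{$P$-free} if it contains no congruent copy of $P$, and
let $m(P)$ be the supremum of $\sigma(A)$ over measurable $P$-free sets.
Finding $m(P)$ for a pair of orthogonal vectors is Witsenhausen's problem
\cite{Witsenhausen}. DeCorte and Pikhurko \cite{DP} proved that the supremum
is attained when $k=2$. Upper bounds for regular simplices were given by
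Castro-Silva, de Oliveira Filho, Slot and Vallentin \cite{COSV}.

Castro-Silva \cite{CS} developed a general theory for \emph{admissible}
configurations, which consist of at most $n-1$ linearly independent points. He
proved that extremal sets exist, and that a set of measure noticeably larger
than $m(P)$ contains a positive proportion of all copies of $P$. Both facts
rest on a counting lemma, according to which $\Lambda_P$ does not see fine
detail. The restriction $k\leq n-1$ is the same as in Bourgain's Euclidean
simplex theorem \cite{Bourgain}. It allows one vertex to move while the others
stay fixed, so that the smoothing of spherical averages can be used.
Configurations that are not admissible were left open in \cite{CS}; on $S^2$
they include all triangles.

Let $H_L=\exp(L^{-2}\Delta)$ be the heat operator on $S$, which blurs a
function at distance $1/L$. We say that $P$ \emph{satisfies the counting
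lemma} if
\[
  \lim_{L\to\infty}\ \sup_{|f_i|\leq1}
  \big|\Lambda_P(f_1,\dots,f_k)-\Lambda_P(H_Lf_1,\dots,H_Lf_k)\big|=0 .
\]

\begin{theorem}\label{thm:counting}
A configuration on $S^{n-1}$ satisfies the counting lemma if and only if it is
linearly independent and is not an orthonormal basis of $\R^n$.
\end{theorem}

\begin{remark}
The exception is visible on sets. Let $Q\neq0$ be traceless and let
$\{\cdot\}$ denote the fractional part. The sets
$\{x:0<\{jQ(x)\}<1/n\}$ contain no orthonormal basis, yet their indicator
functions tend weakly to the constant $1/n$ as $j\to\infty$.
\end{remark}

So for orthonormal bases one cannot obtain an extremal set by taking a weak
limit, as is done in \cite{DP,CS}. The conclusions are nevertheless true.

\begin{theorem}\label{thm:extremal}
Let $P$ be any linearly independent configuration on $S^{n-1}$.
\begin{itemize}
\item[i)] There is a measurable $P$-free set of measure $m(P)$.
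\item[ii)] For each $\varepsilon>0$ there is $c=c(P,\varepsilon)>0$ such that
$I_P(A)\geq c$ whenever $\sigma(A)\geq m(P)+\varepsilon$.
\end{itemize}
\end{theorem}

We make no claim about extremal sets for linearly dependent configurations.
A \emph{partial Kochen--Specker colouring} is a pair of disjoint measurable
sets $A_0,A_1\subset S$ such that $A_0$ contains no orthonormal basis and
$A_1$ contains no orthogonal pair. For the question of how much of the sphere
can be coloured, see Appleby \cite{Appleby}.

\begin{corollary}\label{cor:KS}
Among partial Kochen--Specker colourings there is one for which
$\sigma(A_0\cup A_1)$ is maximal.
\end{corollary}

Let us describe the proof. Suppose first that all the $f_i$ oscillate at one
frequency $\lambda$. We show that only their locally plane parts contribute.
The wave vectors $a_i(x)\in T_xS$ of these parts must satisfy the
\emph{resonance equation}
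\begin{equation}\label{eqn:resonance}
  \sum_{i=1}^n\langle a_i(gp_i),\,gXp_i\rangle=0
  \qquad\text{for all } X\in\mathfrak{so}(n)
\end{equation}
on a set of $g$ of positive measure. This scheme comes from the work of Joly,
M\'etivier and Rauch \cite{JMR}, Christ \cite{Christ}, and Christ, Durcik and
Roos \cite{CDR} on trilinear forms.

Two further problems have to be solved here. The first is to find all
measurable solutions of \eqref{eqn:resonance} on an arbitrary set of positive
measure. We blow up at a typical point, where the equation becomes one of
infinitesimal rigidity in the plane, and deduce that solutions are piecewise
analytic. The second is that for orthonormal bases solutions do exist. The
analysis at frequency $\lambda$ then locates $Q$ only up to $o(\lambda)$, and
an unbounded number of smaller scales remains. We separate scales in the manner
of G\'erard \cite{Gerard}, after modulating by a median quadratic form, chosen
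with a concentration function as in Lions \cite{Lions}. Every resulting piece
carries at most three fifths of the energy, which makes an induction possible.
For Theorem \ref{thm:extremal}, Kneser's sumset inequality lets us replace the
countably many quadratic forms in the limit by one.

\subsection{Plan for this paper}
Section \ref{sec:prelim} sets up the limit spaces and separates the scales.
Section \ref{sec:resonance} solves the resonance equation, and Section
\ref{sec:single} evaluates the form at a single scale. The theorems above are
proved in Section \ref{sec:proofs}.

\medskip
\textbf{Notation.}
Until \S\ref{subsec:proofs12}, $P=(p_1,\dots,p_n)$ is a basis of unit vectors,
$G=\SO(n)$ has Lie algebra $\fg$, and $\Lambda$ is the form $\Lambda_P$ with
$G$ in place of $\Or(n)$. Let $q_1,\dots,q_n$ be the dual basis, and put
\[
  X_{ik}z=\langle q_i,z\rangle q_k-\langle q_k,z\rangle q_i .
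\]
The $X_{ik}$ with $i<k$ form a basis of $\fg$. We have $X_{ik}p_i=q_k$,
$X_{ik}p_k=-q_i$, and $X_{ik}p_l=0$ for $l\neq i,k$. The stabilizer of $p_i$
is $K_i$.

Let $\cQ$ be the space of real traceless quadratic forms if $P$ is
orthonormal, and let $\cQ=\{0\}$ otherwise. In both cases
$\sum_iQ(gp_i)=0$ for $Q\in\cQ$. Gradients are taken on $S$. Operators act on
a tuple $f=(f_1,\dots,f_n)$ componentwise, and $\|f\|^2=\sum_i\|f_i\|_2^2$.
Implied constants may depend on $P$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spherical averages}

Let $R_t$ be the operator of averaging over spheres of geodesic radius $t$.
By the classical bound for Gegenbauer polynomials \cite[Ch.~VII]{Szego}, its
eigenvalue on harmonics of degree $l$ is
\begin{equation}\label{eqn:gegenbauer}
  O\big((1+l\sin t)^{-1/2}\big).
\end{equation}

\begin{lemma}\label{lemma:small}
There is $c_0>0$ such that $|\Lambda(f)|\ll\|f\|^{2+c_0}$ whenever all
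$|f_i|\leq2$.
\end{lemma}

\begin{proof}
Let $t\in(0,\pi)$ be the distance from $p_1$ to $p_2$. By
\eqref{eqn:gegenbauer} and Sobolev embedding, $R_t$ maps $L^2$ to $L^r$ for
some $r>2$. Put $s=\|f\|$ and $B=\{|f_1|>s^{1/2}\}$, so that
$\sigma(B)\leq s$. The part of $f_1$ outside $B$ contributes
$\ll s^{1/2}\|f_2\|_2\|f_3\|_2\leq s^{5/2}$. The part on $B$ contributes
\[
  \ll\|f_11_B\|_{r'}\,\big\|R_t|f_2|\big\|_r\ll s^2\sigma(B)^{1/2-1/r}.
  \qedhere
\]
\end{proof}

\subsection{Ultralimits and scales}

Fix a nonprincipal ultrafilter on $\mathbb N$; limits in $j$ are taken along
it. Let $\bS$ and $\bG$ be the ultrapowers of $S$ and $G$ with their Loeb
probability measures \cite{Loeb}, and let $\st$ be the standard part map. Every
bounded measurable function on $\bS$ is almost everywhere the limit of a
uniformly bounded sequence of measurable functions on $S$, and integrals pass
to the limit. Thus $\Lambda$ extends to bounded functions on $\bS$, as an
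integral over $\bG$, and Lemma \ref{lemma:small} remains valid. The form is
continuous for the $L^2$ norm in any one argument when the others are bounded.

A \emph{scale} is a sequence $\lambda=(\lambda_j)$ with $\lambda_j\geq1$. We
write $\mu\prec\lambda$ if $\mu_j/\lambda_j\to0$, and call two scales
equivalent if neither precedes the other. Let $\cB_\lambda$ be the
$\sigma$-algebra generated by limits of uniformly bounded
$O(\lambda_j)$-Lipschitz functions. These limits form an algebra, which is
dense in $L^2(\cB_\lambda)$. For $\lambda\succ1$, let $\cB_{\prec\lambda}$ be
generated by the $\cB_\mu$ with $\mu\prec\lambda$. The conditional expectations
are $E_\lambda$ and $E_{\prec\lambda}$, and
$D_\lambda=E_\lambda-E_{\prec\lambda}$. Note that $E_1f$ is the weak limit of
a sequence representing $f$; we regard it as a function on $S$.

Write $H_\lambda$ for the limit of the operators $H_{\lambda_j}$.

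\begin{lemma}\label{lemma:heat}
We have $0\leq H_\lambda\leq E_\lambda$ as operators on $L^2(\bS)$, and
$H_{K\lambda}\to E_\lambda$ strongly as $K\to\infty$. If $\lambda\succ1$, then
$E_{\prec\lambda}\leq H_\lambda$, and
$H_{\varepsilon\lambda}\to E_{\prec\lambda}$ strongly as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
The operator $H_L$ is a positive self-adjoint contraction, increasing in $L$.
It sends bounded functions to $O(L)$-Lipschitz functions, and it changes an
$M$-Lipschitz function by $O(M/L)$. This gives all but the last assertion.
For bounded $f$, the limit $h=\lim_{\varepsilon\to0}H_{\varepsilon\lambda}f$
exists by monotonicity. By a diagonal argument $h$ is represented by
$H_{\varepsilon_j\lambda_j}f_j$ when $\varepsilon_j\to0$ slowly enough. So $h$
is $\cB_{\prec\lambda}$-measurable. It has the same inner products as $f$ with
$\cB_{\prec\lambda}$-measurable functions, whence $h=E_{\prec\lambda}f$.
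\end{proof}

\subsection{Separation of scales}

\begin{lemma}\label{lemma:match}
Let $\cB$ be $\cB_\mu$ or $\cB_{\prec\mu}$. Let $f$ be a bounded tuple in which
one component is $\cB$-measurable and another has conditional expectation zero
on $\cB$. Then $\Lambda(f)=0$.
\end{lemma}

\begin{proof}
By approximation and relabelling, we may assume that $f_2$ is a limit of
$O(\mu_j)$-Lipschitz functions and $E_\mu f_1=0$. Replace $g$ by $ge^{tX_{12}}$
and average over $0\leq t\leq\varepsilon/\mu_j$. The factors $f_3,\dots,f_n$ do
not change, and $f_2$ changes by $O(\varepsilon)$. The square of the $L^2(G)$
norm of the averaged first factor is the mean over $t,t'$ of
$\langle R_{d(t,t')}f_{1,j},f_{1,j}\rangle$, where $d(t,t')\asymp|t-t'|$. For
each fixed $K$, the part of $f_{1,j}$ of degree at most $K\mu_j$ tends to zero
in $L^2$. Hence \eqref{eqn:gegenbauer} gives
$|\Lambda(f)|\ll\varepsilon+(K\varepsilon)^{-1/4}$. Let $K\to\infty$ and then
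$\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lemma:scales}
If all $|f_i|\leq1$, then
\[
  \Lambda(f)=\Lambda(E_1f)+\sum_{\lambda\succ1}\Lambda(D_\lambda f).
\]
The sum runs over inequivalent scales and converges absolutely.
\end{lemma}

\begin{proof}
The $D_\lambda$ are mutually orthogonal projections, so convergence follows
from Lemma \ref{lemma:small}. Given $t$ with $\|E_1f\|^2<t<\|f\|^2$, choose
$\lambda_j$ so that $\sum_i\langle H_{\lambda_j}f_{i,j},f_{i,j}\rangle=t$. By
Lemma \ref{lemma:heat}, $\lambda\succ1$ and
$\|E_{\prec\lambda}f\|^2\leq t\leq\|E_\lambda f\|^2$. Fix $\kappa>0$ and let
$t$ run through a fine finite grid. We obtain a chain
\[
  0\leq E_1\leq E_{\prec\lambda^1}\leq E_{\lambda^1}\leq\dots\leq
  E_{\prec\lambda^r}\leq E_{\lambda^r}\leq I
\]
in which every increment $d$, apart from $E_1$ and the $D_{\lambda^a}$,
satisfies $\|df\|^2\leq\kappa$. Expand each $f_i$ along the chain. Lemma
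\ref{lemma:match} leaves only the terms $\Lambda(df)$. By Lemma
\ref{lemma:small}, the small increments contribute $O(\kappa^{c_0/2})$ in
total. The scales missing from the chain also contribute
$O(\kappa^{c_0/2})$ to the sum in the statement, since each of their
$D_\lambda$ lies below a small increment. Let $\kappa\to0$.
\end{proof}

\section{The resonance equation}\label{sec:resonance}

Taking $X=X_{ik}$, we see that \eqref{eqn:resonance} is the system
\begin{equation}\label{eqn:pairs}
  \langle a_i(gp_i),gq_k\rangle=\langle a_k(gp_k),gq_i\rangle
  \qquad(i\neq k).
\end{equation}
Here $gq_k$ is tangent to $S$ at $gp_i$. For random $g$ and given $gp_i$, its
direction in the tangent space is uniformly distributed.

\begin{proposition}\label{prop:rigid}
Let $a_1,\dots,a_n$ be measurable tangent vector fields on $S$, and let
$E\subset G$ be the set where \eqref{eqn:resonance} holds. There is a countable
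set $\cQ_0\subset\cQ$ such that for almost every $g\in E$ some $Q\in\cQ_0$
satisfies $a_i(gp_i)=\nabla Q(gp_i)$ for all $i$.
\end{proposition}

\subsection{A lemma in the plane}

\begin{lemma}\label{lemma:plane}
Let $\mathcal C\subset\R^2$ be a union of lines through the origin, of positive
measure, and let $B:\mathcal C\to\R$ be measurable and homogeneous of degree
two. Suppose that there are measurable maps $\eta_m:\R^2\to\R^2$ with
\begin{equation}\label{eqn:plane}
  \langle\eta_m(v')-\eta_m(v),\,v'-v\rangle\longrightarrow B(v'-v)
  \qquad(m\to\infty)
\end{equation}
for almost all pairs with $v'-v\in\mathcal C$. Then $B$ agrees almost
everywhere with a quadratic form.
\end{lemma}

\begin{proof}
Call a pair good if \eqref{eqn:plane} holds. Call $v$ typical if it forms a
good pair with almost every point of $v+\mathcal C$. Choose a good pair of
distinct typical points $v_1,v_2$. Subtracting an infinitesimal rigid motion
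from $\eta_m$ does not affect \eqref{eqn:plane}. So we may assume that
$\eta_m(v_1)=0$ and that $\eta_m(v_2)$ is parallel to $v_2-v_1$. Then $v_1$ and
$v_2$ belong to the set $\Omega$ on which $\eta_m$ converges.

If $v$ forms good pairs with two points of $\Omega$ that are not collinear with
it, then $v\in\Omega$. Hence $\Omega$ contains almost all of
$(v_1+\mathcal C)\cap(v_2+\mathcal C)$, which has positive measure. It then
contains almost all of the nonempty open set of $v$ for which
$(v+\mathcal C)\cap\Omega$ has positive measure. For the same reason, if
$\Omega$ contains almost all of an open set $U$, it contains almost all of
$U+\ell$ for any line $\ell$ whose direction is a density point of the
directions of $\mathcal C$. Using two such lines, we find that $\eta_m$
converges almost everywhere, say to $\eta$.

For any $h$, the map $\eta(\cdot+h)-\eta$ satisfies \eqref{eqn:plane} with
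equality and with $B=0$. The same propagation shows that it is almost
everywhere an infinitesimal rigid motion. So all third differences of the
measurable map $\eta$ vanish almost everywhere, and by Fr\'echet's theorem
$\eta$ is almost everywhere a polynomial. Thus $B$ agrees almost everywhere
with a polynomial, which is a quadratic form by homogeneity.
\end{proof}

\subsection{The case $n=3$}

It is enough to show that every subset of $E$ of positive measure has a further
subset of positive measure on which one $Q\in\cQ$ works; the proposition then
follows by exhaustion. We keep the letter $E$ for these subsets. By Lusin's
theorem we may assume that $E$ is compact and $a_i$ is continuous on $Ep_i$.

\emph{Step 1: finitely many numbers attached to $gp_1$ determine
$a_2(gp_2)$.}
Put $X=X_{13}$, which generates $K_2$. Suppose that $g$ and $g'=ge^{tX}$ both
lie in $E$. Subtract the equations \eqref{eqn:pairs} with $(i,k)=(1,2)$ at
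these two points. Since $g'p_2=gp_2$, we get, uniformly as $t\to0$,
\begin{equation}\label{eqn:difference}
  \langle a_1(g'p_1)-a_1(gp_1),\,gq_2\rangle=t\Psi(g)+o(t),
\end{equation}
where
\[
  \Psi(g)=\langle a_2(gp_2),gXq_1\rangle-\langle a_1(gp_1),gXq_2\rangle .
\]
Also $g'p_1-gp_1=t\,gq_3+O(t^2)$.

Trivialize the bundle $g\mapsto gp_1$ locally, and view $1_E$ and $\Psi1_E$ as
$L^1(K_1)$-valued functions on $S$. Let $x$ be a Lebesgue point of both, at
which the fibre $E_x=\{g\in E:gp_1=x\}$ has positive measure. Let $J$ be the
similarity of $T_xS$ that sends $gq_3$ to $gq_2$ for every $g$ over $x$. With
$\operatorname{pr}$ the orthogonal projection to $T_xS$, put
\[
  \eta_\rho(v)=\rho^{-1}J^{T}\operatorname{pr}\,a_1(\exp_x(\rho v)),
  \qquad v\in T_xS .
\]
Given $v\neq v'$, write $v'-v=s\,g_0q_3$ with $s>0$ and $g_0p_1=x$. For small
$\rho$ there are unique $g$ near $g_0$ and $t\sim\rho s$ such that
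$gp_1=\exp_x(\rho v)$ and $g'p_1=\exp_x(\rho v')$. In the rescaled
trivialization, the maps $(v,v')\mapsto g$ and $(v,v')\mapsto g'$ converge
locally in $C^1$ to the submersions $(v,v')\mapsto(v,g_0)$ and
$(v,v')\mapsto(v',g_0)$. By the choice of $x$, the quantities $1_E(g)$,
$1_E(g')$, $\Psi(g)$ therefore tend to $1$, $1$, $\Psi(g_0)$, locally in
measure on the pairs with $g_0\in E_x$. Now $gq_2=g_0q_2+O(\rho)$, and the
difference of the values of $a_1$ in \eqref{eqn:difference} is $o(1)$. Hence
\[
  \langle\eta_\rho(v')-\eta_\rho(v),\,v'-v\rangle\longrightarrow s^2\Psi(g_0)
\]
locally in measure on these pairs. The left side is symmetric in $v,v'$. So
Lemma \ref{lemma:plane} applies along a subsequence of $\rho$. It gives a
quadratic form $B_x$ on $T_xS$ with $\Psi(g)=B_x(gq_3)$ for almost every
$g\in E_x$. This form is unique, and is measurable in $x$ because it can be
computed by least squares. We discard the null set of $g\in E$ where the
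identity fails.

The vectors $q_1,Xq_1$ are a basis of $p_2^\perp$. Thus \eqref{eqn:pairs} and
the definition of $\Psi$ give
\begin{equation}\label{eqn:transport}
  a_2(gp_2)=L_g\big(a_1(gp_1),B_{gp_1}\big)\qquad(g\in E),
\end{equation}
where $L_g$ is a linear map that depends analytically on $g$ and not on the
fields.

\emph{Step 2: the fields are piecewise analytic.}
Consider the connected six-dimensional analytic manifold
\[
  \mathcal M=\{(g_1,g_2,h_1,h_2)\in G^4:\ g_1p_1=g_2p_1,\
  h_1p_2=g_1p_2,\ h_2p_2=g_2p_2\}.
\]
Put $x=g_1p_1$ and $b_r=h_rp_1$. For fixed $x$ the points $b_1,b_2$ range
independently over a cap, since $p_1\neq\pm p_2$. So $(x,b_1,b_2)$ are analytic
local coordinates outside a closed null set. Outside another such set,
$g_1q_2$ and $g_2q_2$ are a basis of $T_xS$.

By Fubini's theorem $\mathcal M\cap E^4$ has positive measure, and $E_x$ has
positive measure at almost all of its points. On $\mathcal M\cap E^4$,
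equations \eqref{eqn:pairs} and \eqref{eqn:transport} give
\begin{equation}\label{eqn:explicit}
  \langle a_1(x),g_rq_2\rangle
  =\big\langle L_{h_r}(a_1(b_r),B_{b_r}),\,g_rq_1\big\rangle\qquad(r=1,2).
\end{equation}
In a coordinate chart, fix $b_1,b_2$ for which this holds on a set of $x$ of
positive measure. Solving the two equations shows that $a_1$ agrees on that set
with a local analytic vector field. Shrink $E$ accordingly, and repeat Steps 1
and 2 with the indices permuted. We obtain three analytic fields that agree
with $a_1,a_2,a_3$ for a set of $g\in E$ of positive measure inside a small
ball of $G$. By analyticity they satisfy \eqref{eqn:resonance} on the whole
ball.

\emph{Step 3: analytic solutions.}
For an analytic solution on a ball, \eqref{eqn:transport} holds everywhere in
the ball, with $B_x$ a linear function of the first jet of $a_1$ at $x$; this
is seen by letting $t\to0$ in \eqref{eqn:difference}. Choose a generic point of
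$\mathcal M$ with all four entries in the ball. If the first jets of $a_1$ at
$b_1$ and $b_2$ vanish, then \eqref{eqn:explicit} makes $a_1$ vanish on an open
set, hence identically. Then $a_2=0$ by \eqref{eqn:transport}, and $a_3=0$ by
\eqref{eqn:pairs}. So the solutions on any ball form a space of dimension at
most $12$. The germs of solutions at a point therefore form a
finite-dimensional space. It is stable under $\fg$, because left translation
preserves the equation.

Regard $a_i$ as a one-form. Equation \eqref{eqn:resonance} says that the
pullbacks of the $a_i$ under $g\mapsto gp_i$ have sum zero. The same is then
true of the $\mathrm{d}a_i$. Evaluation on $(X_{12},X_{13})$ gives
$\mathrm{d}a_1(gq_2,gq_3)=0$, so $a_1$ is closed, and likewise $a_2$ and $a_3$.
Hence locally $a_i=\nabla\varphi_i$ with
\[
  \varphi_1(gp_1)+\varphi_2(gp_2)+\varphi_3(gp_3)=0 .
\]
Each germ $\varphi_i$ generates a finite-dimensional $\fg$-module, so it is the
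germ of a finite sum of spherical harmonics. The identity extends to all of $G$
and holds separately in each degree $l$. By the orthogonality of matrix
coefficients it reads
\[
  \sum_i\varphi_i^{(l)}\otimes Z^l_{p_i}=0,
\]
where $Z_p^l$ is the zonal harmonic of degree $l$ with pole $p$.

Suppose that $l\geq1$ and $\sum_ic_iZ^l_{p_i}=0$ is a nontrivial relation.
Modulo $|z|^2$, the polynomial $Z_p^l(z)$ is a fixed nonzero multiple of
$\langle p,z\rangle^l$. So the irreducible quadric $|z|^2$ divides
$\sum_ic_it_i^l$, where $t_i=\langle p_i,z\rangle$ are coordinates on
$\mathbb C^3$. If some $c_i$ is zero, this polynomial is a product of linear
forms, which is impossible. Otherwise it defines a smooth plane curve and is
irreducible. Thus $l=2$ and, after scaling, $\sum_ic_ip_ip_i^T=I$. Applying
this to $q_k$ gives $c_kp_k=q_k$. So $P$ is orthonormal and all $c_k=1$.

Consequently the $\varphi_i$ are constant unless $P$ is orthonormal, and in
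that case they differ by constants from one traceless quadratic form. This
proves Proposition \ref{prop:rigid} for $n=3$.

\subsection{The case $n\geq4$}

For $g\in E$ let $F_{ik}(g)$ be the common value in \eqref{eqn:pairs}. For
distinct $i,k,l$ let $U=U_{ikl}$ be the span of $q_i,q_k,q_l$. The group
$\SO(U)$ fixes the other vertices. The projections of $p_i,p_k,p_l$ to $U$ form
the basis dual to $q_i,q_k,q_l$. On a coset $g\SO(U)$, the three equations
\eqref{eqn:pairs} with these indices are thus the three-dimensional resonance
equation, after projecting and rescaling the fields. We apply the case $n=3$ on
almost every coset.

Suppose that $P$ is not orthonormal, say $\langle q_1,q_2\rangle\neq0$. No
triple containing $q_1,q_2$ is orthogonal, so $F_{i1}=0$ almost everywhere on
$E$ for all $i\neq1$. This gives $a_1(gp_1)=0$ and $a_i(gp_i)\perp gq_1$. As
the direction of $gq_1$ is uniform given $gp_i$, we get $a_i(gp_i)=0$ almost
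everywhere on $E$.

Suppose that $P$ is orthonormal, so $q_i=p_i$, and write $x_i=gp_i$. For almost
every $g\in E$ we obtain symmetric operators $A_{ikl}$ on $gU_{ikl}$ whose
off-diagonal entries in the basis $x_i,x_k,x_l$ are $F_{ik},F_{il},F_{kl}$.
Each takes countably many values on a coset. The approximate derivative of
$F_{ik}$ along the flow of $X_{ik}$ therefore exists almost everywhere on $E$,
and equals
\[
  d_{ik}=\langle A_{ikl}x_k,x_k\rangle-\langle A_{ikl}x_i,x_i\rangle
\]
for every $l$. In particular $d_{ik}+d_{kl}=d_{il}$. Let $A(g)$ be the
traceless symmetric operator on $\R^n$ whose matrix in the basis $(x_i)$ has
off-diagonal entries $F_{ik}$ and diagonal differences $d_{ik}$. It is
measurable in $g$, and $a_i(x_i)=\nabla Q(x_i)$ for
$Q(z)=\frac12\langle A(g)z,z\rangle$.

It remains to see that $A$ takes only countably many values outside a null set.
On an orbit of $X_{ik}$, it is determined by the $A_{ikl}$ and by the entries
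$F_{lm}$ with $l,m\notin\{i,k\}$, which are constant there. So it takes
countably many values on almost every orbit, up to a null set. Hence, for
almost every $g\in E$, the times $t$ with $ge^{tX_{ik}}\in E$ and
$A(ge^{tX_{ik}})=A(g)$ have positive measure. Apply this to each $X_{ik}$ in
turn. The map $(t_{ik})\mapsto\prod_{i<k}e^{t_{ik}X_{ik}}$ is analytic with
Jacobian not identically zero, so it sends sets of positive measure to sets of
positive measure. Thus almost every $g\in E$ lies in a level set of $A$ of
positive measure. There are only countably many such level sets, and
Proposition \ref{prop:rigid} follows. \qed

\subsection{Fields on the limit space}

\begin{lemma}\label{lemma:loeb}
Proposition \ref{prop:rigid} also holds for bounded measurable tangent fields
$\xi_1,\dots,\xi_n$ on $\bS$, with $E\subset\bG$.
\end{lemma}

Here a tangent field is a map $\xi:\bS\to\R^n$ with $\xi(x)\perp\st x$.

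\begin{proof}
Let $\nu^i_x$ be the conditional law of $\xi_i$ given that the standard part is
$x$. Products $\prod_i\varphi_i(gp_i)$ of continuous functions span a dense
subspace of $C(G)$. Apply Lemma \ref{lemma:match} with $\cB=\cB_1$ to
\[
  f_1=\varphi_1\,\alpha(\xi_1),\qquad f_2=\varphi_2\,\beta(\xi_2),\qquad
  f_i=\varphi_i\quad(i\geq3),
\]
where $\alpha,\beta$ are continuous. Since $f_3$ is $\cB_1$-measurable, $f_1$
and $f_2$ may be replaced by their weak limits. This says that, given $\st g$,
the vectors $\xi_1(gp_1)$ and $\xi_2(gp_2)$ are independent, with laws
$\nu^1_{\st gp_1}$ and $\nu^2_{\st gp_2}$.

If $\nu$ is a finite measure without atoms on a Euclidean space, then for
almost every $y$ it gives no mass to any affine hyperplane with normal $y$.
Indeed $(\nu\otimes\nu)\{\xi-\xi'\perp y\}$ has mean zero in $y$. By
\eqref{eqn:pairs} and independence, $\xi_1(gp_1)$ is therefore an atom of
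$\nu^1_{\st gp_1}$ for almost every $g\in E$. The same holds for each index.
Enumerate the atoms of $\nu^i_x$ by measurable fields $a_i^1,a_i^2,\dots$ on
$S$, and apply Proposition \ref{prop:rigid} to the countably many tuples
$(a_1^{m_1},\dots,a_n^{m_n})$.
\end{proof}

\section{The form at a single scale}\label{sec:single}

Fix a scale $\lambda\succ1$. For $Q\in\cQ$ put
\[
  Z_{\lambda,Q}f=e^{i\lambda Q}E_{\prec\lambda}\big(fe^{-i\lambda Q}\big).
\]
This is an orthogonal projection onto a subspace of $L^2(\cB_\lambda)$, and a
contraction on $L^\infty$.

\begin{proposition}\label{prop:single}
The projections $Z_{\lambda,Q}$, $Q\in\cQ$, are mutually orthogonal. For every
bounded $\cB_\lambda$-measurable tuple $f$ we have
\[
  \Lambda(f)=\sum_{Q\in\cQ}\Lambda(Z_{\lambda,Q}f).
\]
\end{proposition}

\subsection{Plane waves}

For $X\in\fg$ put $T_XF(g)=F(ge^{X/\lambda})$. We have
$e^{X/\lambda}e^{Y/\lambda}=e^{(X+Y)/\lambda}+O(\lambda^{-2})$. So on the
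closure in $L^2(\bG)$ of the bounded $O(\lambda)$-Lipschitz functions, $T$ is a
strongly continuous unitary representation of the \emph{additive} group $\fg$.
It respects products.

A \emph{plane wave} is a bounded $\cB_\lambda$-measurable function $w$ for
which there is a bounded measurable tangent field $\xi$ on $\bS$ such that, for
all $p\in S$ and $X\in\fg$,
\[
  w(ge^{X/\lambda}p)=e^{i\langle\xi(gp),\,gXp\rangle}w(gp)
  \qquad\text{for almost every }g\in\bG .
\]
Products and conjugates of plane waves are plane waves. If $h$ is bounded and
$\cB_{\prec\lambda}$-measurable, then $he^{i\lambda Q}$ is a plane wave with
field $\nabla Q$.

In normal coordinates rescaled by $\lambda_j$, the kernel of
$H_{\varepsilon\lambda_j}$ tends to the Euclidean heat kernel. Hence
$H_{\varepsilon\lambda}w=e^{-|\xi|^2/\varepsilon^2}w$, and Lemma
\ref{lemma:heat} gives
\begin{equation}\label{eqn:project}
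  E_{\prec\lambda}w=w\,1_{\{\xi=0\}},\qquad
  Z_{\lambda,Q}w=w\,1_{\{\xi=\nabla Q\}} .
\end{equation}
The gradient of a nonzero $Q\in\cQ$ vanishes only on a null set. So the
$Z_{\lambda,Q}$ are mutually orthogonal.

Let $w_1,\dots,w_n$ be plane waves, and put $W(g)=\prod_iw_i(gp_i)$. Then
$T_XW=e^{i\tau_g(X)}W$, where
$\tau_g(X)=\sum_i\langle\xi_i(gp_i),gXp_i\rangle$. Integrate over $\bG$, and
average over $X$ against a Gaussian whose variance tends to infinity. This
gives
\begin{equation}\label{eqn:resonant}
  \Lambda(w_1,\dots,w_n)=\int_{\{\tau_g=0\}}W(g)\dd g .
\end{equation}

\subsection{Reduction to plane waves}

\begin{lemma}\label{lemma:control}
If $f$ is $\cB_\lambda$-measurable and all $|f_i|\leq1$, then
\[
  |\Lambda(f)|^6\ll\sup_w|\langle f_1,w\rangle|,
\]
where $w$ runs over plane waves with $|w|\leq1$. The same holds for every
$f_i$.
\end{lemma}

\begin{proof}
By continuity we may assume that the $f_i$ are limits of
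$O(\lambda_j)$-Lipschitz functions. Let $\delta=|\Lambda(f)|>0$ and
$F_i(g)=f_i(gp_i)$. On the algebra generated by the translates of $F_1$ and
$\overline{F_1}$, the operator $T_X$ depends only on
$Xp_1\in V=p_1^\perp$, and we index it by this vector. Write
$\partial_XF=T_XF\cdot\overline F$. Let $\Pi_X$ be the projection onto the
functions invariant under $\R X$, and $\Pi$ the projection onto those invariant
under $\fg$. Both are conditional expectations.

The flow of $X_{12}$ fixes $F_3,\dots,F_n$. Let $s$ be the difference of two
independent uniform points of $[0,M]$, and write $\mathbb E_s$ for the mean
over $s$. Averaging along this flow and using Cauchy--Schwarz gives
\[
  \delta^2\leq\mathbb E_s\int\partial_{sX_{12}}F_1\cdot\partial_{sX_{12}}F_2 .
\]
The second factor is invariant under $X_{13}$, because $T$ is commutative.
Since $X_{12}p_1=q_2$ and $X_{13}p_1=q_3$, it follows that
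\begin{equation}\label{eqn:box}
  \delta^4\leq\mathbb E_s\|\Pi_{q_3}\partial_{sq_2}F_1\|_2^2
  =\mathbb E_s\int_{K_1}\|\Pi_{kq_3}\partial_{skq_2}F_1\|_2^2\dd k .
\end{equation}
The equality holds because right translation by $k\in K_1$ preserves the
measure, fixes $F_1$ and rotates $V$.

The functions $\partial_vF_1$, $v\in V$, form a separable subset of $L^2$.
Their spectral measures for the action of $V$ are therefore absolutely
continuous with respect to one finite measure on $V$. By Fubini's theorem, for
almost every $k$ that measure gives no mass to $(kq_3)^\perp\setminus\{0\}$. So
we may replace $\Pi_{kq_3}$ by $\Pi$ in \eqref{eqn:box}.

By Bochner's theorem there are positive measures $\omega_g$ on $V$, of mass at
most one, with
$(\Pi\partial_vF_1)(g)=\int e^{i\langle\xi,v\rangle}\dd\omega_g(\xi)$. Let
$M\to\infty$ in \eqref{eqn:box}. For $\xi\neq\xi'$ we have
$\langle\xi-\xi',kq_2\rangle\neq0$ for almost every $k$, so
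\begin{equation}\label{eqn:atoms}
  \delta^4\leq\int_{\bG}\sum_\xi\omega_g(\{\xi\})^2\dd g
  \leq\int_{\bG}\sup_\xi\omega_g(\{\xi\})\dd g .
\end{equation}

For $R\geq1$ define
\[
  M_{R,j}(x)=\sup_{\xi\in T_xS}\Big|\mathbb E_{v\in T_xS,\,|v|\leq R}\
  f_{1,j}\big(\exp_x(v/\lambda_j)\big)e^{-i\langle\xi,v\rangle}\Big|,
\]
and let $M_R$ be its limit, pulled back to $\bG$ by $g\mapsto gp_1$. Let
$\chi_R$ be the Fourier transform of the uniform probability measure on the
ball of radius $R$. For almost every $g$,
\[
  \int|\chi_R(\xi'-\xi)|^2\dd\omega_g(\xi')
  =\Pi\Big(\big|\mathbb E_{|v|\leq R}\,e^{-i\langle\xi,v\rangle}T_vF_1\big|^2
  \Big)(g)\leq(\Pi M_R^2)(g)
\]
for all $\xi$ in a countable dense set. The left side is continuous in $\xi$
and at least $\omega_g(\{\xi\})$. Hence \eqref{eqn:atoms} gives
$\lim_j\int M_{R,j}^2\dd\sigma\geq\delta^4$ for every fixed $R$.

This remains true with $R=R_j\to\infty$ slowly enough, and we may require
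$R_j^2/\lambda_j\to0$. Then $M_{R_j,j}\geq\delta^2/2$ on a set of measure at
least $\delta^4/2$. By Vitali's lemma, there are disjoint balls of radius
$R_j/\lambda_j$ with centres $x$ in this set and total measure $\gg\delta^4$.
On each of them put
\[
  w_j(\exp_x(v/\lambda_j))=c_xe^{i\langle\xi_x,v\rangle},
\]
where $\xi_x$ attains the supremum and the unimodular constant $c_x$ is the
phase of the corresponding mean. Put $w_j=0$ elsewhere. Integration by parts
and the Lipschitz bound show that the $\xi_x$ are bounded. Since
$R_j\to\infty$, the $O(1/\lambda_j)$-neighbourhoods of the boundaries have
measure tending to zero. So the limit $w$ is a plane wave, and
$|\langle f_1,w\rangle|\gg\delta^6$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:single}}

The closed span of the plane waves is $L^2(\mathcal K)$ for a $\sigma$-algebra
$\mathcal K\subset\cB_\lambda$, and it contains the range of each
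$Z_{\lambda,Q}$. Replace each $f_i$ by its conditional expectation on
$\mathcal K$. This does not change the right side of the proposition, and by
Lemma \ref{lemma:control} it does not change the left side. By orthogonality,
\[
  \sum_Q|\Lambda(Z_{\lambda,Q}f)|
  \leq\|f_1\|_2\|f_2\|_2\prod_{i\geq3}\|f_i\|_\infty ,
\]
and likewise for any other pair of indices. So both sides are $L^2$-continuous
in each argument separately, and we may assume that every $f_i$ is a plane wave
$w_i$.

By Lemma \ref{lemma:loeb}, the set $\{\tau_g=0\}$ is, up to a null set, a
countable disjoint union of the sets
\[
  \{g:\ \xi_i(gp_i)=\nabla Q(gp_i)\text{ for all }i\},\qquad Q\in\cQ .
\]
The proposition now follows from \eqref{eqn:resonant} and \eqref{eqn:project}.
\qed

\section{Averages over congruent simplices}\label{sec:proofs}

\subsection{The limit formula}

In the ultrapower of $\cQ$, choose a real linear complement $\mathcal V$ to the
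subspace of bounded elements. For any $\bQ=(Q_j)$ in the ultrapower, let
$e^{i\bQ}$ be the limit of $e^{iQ_j}$. We have
$\Lambda(fe^{-i\bQ})=\Lambda(f)$ for every tuple $f$.

If $\bQ$ is unbounded, then $e^{i\bQ}$ is a plane wave at the scale $|\bQ|$,
and its field is nonzero almost everywhere. By \eqref{eqn:project},
\begin{equation}\label{eqn:dichotomy}
  E_1e^{i\bQ}=0,\qquad
  E_{\prec\lambda}e^{i\bQ}=
  \begin{cases}e^{i\bQ},&\text{if }|\bQ|\prec\lambda,\\
  0,&\text{otherwise.}\end{cases}
\end{equation}
In particular the spaces $e^{i\bQ}L^2(\cB_1)$, $\bQ\in\mathcal V$, are mutually
orthogonal. Their closed span is $L^2(\mathcal Z)$ for a $\sigma$-algebra
$\mathcal Z$.

\begin{theorem}\label{thm:formula}
For every bounded tuple $f$ on $\bS$,
\begin{equation}\label{eqn:formula}
  \Lambda(f)=\sum_{\bQ\in\mathcal V}\Lambda\big(E_1(fe^{-i\bQ})\big),
\end{equation}
and the sum converges absolutely. If $P$ is not orthonormal, this reads
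$\Lambda(f)=\Lambda(E_1f)$.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the class of tuples with all $|f_i|\leq1$ and
$f_1\perp L^2(\mathcal Z)$. We first show that $\Lambda$ vanishes on
$\mathcal N$. This class is preserved by multiplication by any $e^{i\bQ}$. By
\eqref{eqn:dichotomy} it is preserved by $E_{\prec\lambda}$, and hence by
$Z_{\lambda,Q}$. We have $Z_{\lambda,0}D_\lambda=0$, and
$Z_{\lambda,Q}D_\lambda=Z_{\lambda,Q}$ for $Q\neq0$. So Lemma
\ref{lemma:scales} and Proposition \ref{prop:single} give, for
$f\in\mathcal N$,
\begin{equation}\label{eqn:split}
  \Lambda(f)=\sum_{\lambda\succ1}\sum_{Q\neq0}\Lambda(Z_{\lambda,Q}f),
  \qquad
  \sum_{\lambda\succ1}\sum_{Q\neq0}\|Z_{\lambda,Q}f\|^2\leq\|f\|^2 .
\end{equation}

Let $m=\|f\|^2>0$. We claim that after multiplying $f$ by a suitable
$e^{-i\bQ}$ we have
\begin{equation}\label{eqn:median}
  \|Z_{\lambda,Q}f\|^2\leq\tfrac35m
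  \qquad\text{for all }\lambda\succ1,\ Q\neq0 .
\end{equation}
For each $j$ consider the pairs $(L,Q')\in[1,\infty)\times\cQ$ with
\[
  \sum_i\big\langle H_L(f_{i,j}e^{-iQ'}),\,f_{i,j}e^{-iQ'}\big\rangle
  \geq\tfrac35m .
\]
Such pairs exist for almost all $j$ with respect to the ultrafilter. Choose
one, $(\mu_j,Q_j)$, with $\mu_j$ at most twice the infimum of the possible $L$.
After modulating we may assume $Q_j=0$. Then $\|E_\mu f\|^2\geq\frac35m$ by
Lemma \ref{lemma:heat}.

If \eqref{eqn:median} fails for some $\lambda$ and $Q$, then
$\|E_{\prec\lambda}(fe^{-i\lambda Q})\|^2>\frac35m$. By Lemma \ref{lemma:heat}
there is a scale $\mu'\prec\lambda$ for which $(\mu_j',\lambda_jQ)$ is one of
the pairs above. Thus $\mu\leq2\mu'\prec\lambda$, and $E_\mu f$ is orthogonal
to $Z_{\lambda,Q}f$. Their energies add up to more than $m$, which is
impossible. This proves the claim.

Let $\beta(m)$ be the supremum of $|\Lambda(f)|/\|f\|^2$ over $f\in\mathcal N$
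with $0<\|f\|^2\leq m$. By \eqref{eqn:split} and \eqref{eqn:median},
$\beta(m)\leq\beta(3m/5)$. By Lemma \ref{lemma:small},
$\beta(m)\ll m^{c_0/2}$. Hence $\beta=0$.

The same argument applies to each index. So in \eqref{eqn:formula} we may
replace every $f_i$ by its conditional expectation on $\mathcal Z$. Absolute
convergence and separate continuity follow from orthogonality, as in the proof
of Proposition \ref{prop:single}. We may therefore assume that
$f_i=h_ie^{i\bQ_i}$, with $h_i$ bounded and $\cB_1$-measurable and
$\bQ_i\in\mathcal V$. If the $\bQ_i$ coincide, both sides equal
$\Lambda(h_1,\dots,h_n)$.

Otherwise the right side is zero and $P$ is orthonormal. Modulate so that
$\bQ_1=0$. Let $\lambda=\max_i|\bQ_i|$, and let $Q_i'$ be the limit of
$\bQ_i/\lambda$. Then $Q_1'=0$ and some $Q_k'\neq0$. We claim that
$\sum_iQ_i'(gp_i)$ is not constant on $G$. If it were, a quarter turn in the
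plane of $p_1,p_k$ would give $Q_k'(x)=Q_k'(y)$ for all orthogonal unit vectors
$x,y$. As $n\geq3$, the traceless form $Q_k'$ would be constant on $S$, hence
zero. The critical set of a nonconstant analytic function is null, so
$\Lambda(f)=0$ by \eqref{eqn:resonant}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:inverse} and \ref{thm:counting}}
\label{subsec:proofs12}

Averaging \eqref{eqn:formula} for $P$ and for its mirror image, we see that it
also holds for the form $\Lambda_P$ over $\Or(n)$. A linearly independent
configuration of fewer than $n$ points can be completed to a basis of unit
vectors that is not orthonormal, with the function $1$ at the new vertices.
Therefore
\begin{equation}\label{eqn:weak}
  \Lambda_P(f)=\Lambda_P(E_1f)
\end{equation}
for every linearly independent $P$ other than an orthonormal basis.

Suppose that Theorem \ref{thm:inverse} fails for some $\delta$. Take a
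counterexample with $c=1/j$ for each $j$, and let $f$ be the limit. Then
$\Lambda_P(f)\neq0$. By \eqref{eqn:formula} there is $\bQ$ such that none of
the weak limits $E_1(f_ie^{-i\bQ})$ is zero. Each has a nonzero integral over
some cap $C_i$. So the integrals $\int_{C_i}f_{i,j}e^{-iQ_j}\dd\sigma$ have
nonzero limits, a contradiction.

We turn to Theorem \ref{thm:counting}. If $L_j\to\infty$, then $f_{i,j}$ and
$H_{L_j}f_{i,j}$ have the same weak limit. Thus \eqref{eqn:weak} implies the
counting lemma. If $P$ is an orthonormal basis, take $f_{i,j}=e^{ijQ}$ with
$Q\neq0$ traceless. If $\sum_ic_ip_i=0$ is a nontrivial relation, take
$f_{i,j}(x)=e^{ijc_i\langle v,x\rangle}$ with $v\neq0$. In both cases the form
equals $1$ for every $j$, while one of the sequences tends weakly to zero. For
each fixed $L$, the smoothed form then tends to zero. So the counting lemma
fails. \qed

\subsection{Proof of Theorem \ref{thm:extremal} and Corollary \ref{cor:KS}}

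Kneser's inequality \cite{Kneser} states that nonempty compact subsets $A,B$ of
a compact connected abelian group $\mathbb K$ satisfy
$|AB|\geq\min(1,|A|+|B|)$, where $|\cdot|$ is Haar probability measure. We use
the following consequence when $\mathbb K$ is metrizable. If
$B_1,\dots,B_n\subset\mathbb K$ have positive measure and $\sum_i|B_i|>1$, then
\begin{equation}\label{eqn:kneser}
  1_{B_1}*\dots*1_{B_n}>0\quad\text{everywhere.}
\end{equation}
To see this, let $A,B$ have positive measure. Choose symmetric neighbourhoods
of the identity along which almost all points of $A$ and of $B$ have density
one. The product of two such points lies in the open set $\{1_A*1_B>0\}$. So
that set has measure at least $\min(1,|A|+|B|)$. By induction, the measure of
$\{1_{B_1}*\dots*1_{B_{n-1}}>0\}$ exceeds $1-|B_n|$, which gives
\eqref{eqn:kneser}.

We also use a standard observation (see \cite{DP,CS}): if $I_P(A)=0$, then the
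set of density points of $A$ is $P$-free. Indeed, if all vertices of a copy of
$P$ are density points of $A$, then most nearby copies lie in $A$.

\begin{lemma}\label{lemma:realize}
Let $P$ be linearly independent and let $I_P(A_j)\to0$. For every measurable
$U\subset S$ there is a measurable $P$-free set $A$ with
$\sigma(A\cap U)\geq\lim_j\sigma(A_j\cap U)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the limit of $1_{A_j}$ on $\bS$. It suffices to find $A$ of the
required size with $I_P(A)=0$. If $P$ is not an orthonormal basis, take
$A=\{E_1\phi>0\}$ and use \eqref{eqn:weak}.

Let $P$ be an orthonormal basis. Put $h_\bQ=E_1(\phi e^{-i\bQ})$. Only
countably many of these functions are nonzero. Let $\Gamma\subset\mathcal V$ be
the group generated by their indices. It is countable and torsion free, so its
dual group $\mathbb K$ is compact, connected and metrizable. Each $x\in\bS$
gives a character $z(x):\bQ\mapsto e^{i\bQ}(x)$. By \eqref{eqn:dichotomy}, the
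pair $(\st x,z(x))$ is uniformly distributed on $S\times\mathbb K$. The
conditional expectation of $\phi$ given this pair is a function
$0\leq\Phi\leq1$ with Fourier expansion
\[
  \Phi_x(z)=\sum_{\bQ\in\Gamma}h_\bQ(x)\,z(\bQ).
\]
Formula \eqref{eqn:formula} becomes
\[
  0=\lim_jI_P(A_j)
  =\int_{\Or(n)}\big(\Phi_{gp_1}*\dots*\Phi_{gp_n}\big)(1)\dd g .
\]
Let $b(x)$ be the Haar measure of $\{\Phi_x>0\}$. Then $b\geq h_0=E_1\phi$. By
\eqref{eqn:kneser}, for almost every orthonormal basis $x_1,\dots,x_n$,
\begin{equation}\label{eqn:b}
  \text{either some }b(x_i)=0,\quad\text{or}\quad\sum_ib(x_i)\leq1 .
\end{equation}

For $Q\in\cQ$ define
\[
  A_Q=\{x\in S:\ 0<\{Q(x)\}<b(x)\}.
\]
If a basis satisfying \eqref{eqn:b} lay in $A_Q$, then $\sum_i\{Q(x_i)\}$ would
lie strictly between $0$ and $1$. But this sum is an integer, since
$\sum_iQ(x_i)=0$. Hence $I_P(A_Q)=0$ for every $Q$.

Now choose $Q$ at random, with a probability density on $\cQ$ whose Fourier
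transform is supported in a small ball about the origin. The functionals
$Q\mapsto Q(x)$, $x\in S$, have norms bounded below. So if the ball is small
enough, $e^{2\pi ilQ(x)}$ has mean zero for all $x$ and all integers $l\neq0$.
Thus $\{Q(x)\}$ is exactly uniform on $[0,1)$, and the mean of
$\sigma(A_Q\cap U)$ is
\[
  \int_Ub\dd\sigma\geq\int_UE_1\phi\dd\sigma=\lim_j\sigma(A_j\cap U).
\]
Some $Q$ does at least as well as the mean.
\end{proof}

For part i) of Theorem \ref{thm:extremal}, apply Lemma \ref{lemma:realize} with
$U=S$ to $P$-free sets whose measures tend to $m(P)$. If part ii) were false,
there would be sets with $\sigma(A_j)\geq m(P)+\varepsilon$ and $I_P(A_j)\to0$.
The lemma would then give a $P$-free set of measure at least
$m(P)+\varepsilon$, which is impossible.

Finally, let $(A_{0,j},A_{1,j})$ be partial Kochen--Specker colourings whose
measures tend to the supremum $m^*$. Let $u$ be the weak limit of
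$1_{A_{1,j}}$, and let $A_1$ be the set of density points of $\{u>0\}$. By
\eqref{eqn:weak}, $A_1$ contains no orthogonal pair. Put $U=S\setminus A_1$.
Then $\sigma(A_{1,j}\cap U)\to0$, and so
\[
  m^*\leq\sigma(A_1)+\lim_j\sigma(A_{0,j}\cap U).
\]
Lemma \ref{lemma:realize} gives a set $A_0\subset U$ that contains no
orthonormal basis and has measure at least the last limit. The colouring
$(A_0,A_1)$ has measure $m^*$, and Corollary \ref{cor:KS} is proved. \qed

\end{document}
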